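\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\PG{{\rm PG}}
\DeclareMathOperator{\Tr}{Tr}

\title{Partial ovoids of $\cW(3,q)$ of size $q^{5/3}+1$ and further lower bounds for symplectic and Hermitian polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
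We construct a maximal partial ovoid of the symplectic polar space $\cW(3,q)$ of size $q^{5/3}+1$ for every cube $q$. For $q$ odd, the best previous bound was about $q^{3/2}/3$, and it required $q$ to be a square prime to $3$. We also obtain partial ovoids of $\cW(3,q)$ of size $q^{3/2}+q+1$ for every square $q$, of size at least $\frac{9}{20}q^{3/2}$ for every prime $q$, and of size at least $\frac12 q^{4/3}$ for every $q$. Finally, for $q=p^h$ odd, we show that the Hermitian polar space $\cH(2n,q^2)$ has a partial ovoid of size at least $c(n,h)\,q^{2n}$.
\end{abstract}

\section{Introduction}

A {\em partial ovoid} of a finite classical polar space is a set of pairwise non-collinear points. It is an {\em ovoid} if it meets every generator, and it is {\em maximal} if no further point can be added to it. We study large partial ovoids of the symplectic polar space $\cW(3,q)$ and of the Hermitian polar spaces $\cH(2n,q^2)$.

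Let $\mu(q)$ be the largest size of a partial ovoid of $\cW(3,q)$. For $q$ even there are ovoids, so $\mu(q)=q^2+1$. For $q$ odd, Tallini \cite{T} proved that $2q+1\le\mu(q)\le q^2-q+1$, and the order of magnitude of $\mu(q)$ is unknown. Better linear lower bounds are given in \cite{AP}, and the general theorem of \cite{AKS} on graphs with sparse neighbourhoods yields a lower bound of order $q\log q$. To our knowledge, the only earlier bound with an exponent larger than $1$ is due to Ceria, De Beule, Pavese and Smaldore \cite{CDPS}. Using a twisted cubic, they showed that
\[
\mu(q)\ge (q^{3/2}+3q-q^{1/2}+3)/3 \qquad\text{if $q$ is an odd square and } 3\nmid q .
\]

A partial ovoid of $\cH(2n,q^2)$ has $O(q^{2n+1})$ points \cite{BKMS}. The largest examples we know of are those listed in \cite[Table 2]{CDPS}. In characteristic at least $5$, their sizes have order $q^3$ or $q^{7/2}$ for $n=2$, order $q^4$ for $n=3$, and order $q^5$ for $n=4$.

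Section~\ref{symp} deals with $\cW(3,q)$. We first show that a partial ovoid of $\cW(2k+1,q)$ can be pulled back along the trace map to a partial ovoid of $\cW(3,q^k)$, which is about $q^{k-1}$ times larger. This gives our main result, a maximal partial ovoid of $\cW(3,q^3)$ of size $q^5+1$. It also gives one of $\cW(3,q^2)$ of size $q^3+q^2+1$. Next we reach the exponent $3/2$ over prime fields, by iterating an ovoid of $\cW(3,2)$ in the binary digits of integers. An argument with polynomials then gives the exponent $4/3$ for all $q$. We do not determine the order of magnitude of $\mu(q)$. We do prove that, for large odd $q$, no subvariety of bounded degree over $\F_q$ gives a partial ovoid of $\cW(3,q^3)$ with a larger exponent than ours.

In Section~\ref{Herm} we construct partial ovoids of $\cH(2n,q^2)$, $q=p^h$ odd. For fixed $n$ and $h$, their size is within a factor $O(q)$ of the upper bound. The new bounds appear in bold in Tables~\ref{Tab1} and~\ref{Tab2}.

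\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c}
$q$ & earlier lower bound & new lower bound \\
\hline\hline
square & $(q^{3/2}+3q-q^{1/2}+3)/3$ if $3\nmid q$ \cite{CDPS} & {\boldmath $q^{3/2}+q+1$} \\
\hline
cube & as above if $q$ is also a square & {\boldmath $q^{5/3}+1$} \\
\hline
prime & order $q\log q$ & {\boldmath $\frac{9}{20}\,q^{3/2}$} \\
\hline
arbitrary & order $q\log q$ & {\boldmath $\frac12\,q^{4/3}$} \\
\hline
\end{tabular}
\caption{\label{Tab1}Partial ovoids of $\cW(3,q)$, $q$ odd. The upper bound is $q^2-q+1$ \cite{T}.}
\end{table}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
 & earlier lower bound \cite{CDPS} & new lower bound & upper bound \cite{BKMS}\\
\hline\hline
 & $q^4+1$, $p=3$ & {\boldmath $c(2,h)\,q^4$} & \\
$\cH(4,q^2)$ & about $q^{7/2}/3$, $h$ even, $p>3$ & {\boldmath $q^{11/3}+1$}, $3\mid h$ & $O(q^5)$\\
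 & $2q^3+q^2+1$, $h$ odd, $p>3$ & {\boldmath $\frac12\,q^{10/3}$} & \\
\hline
$\cH(6,q^2)$ & $q^4+q^3+1$ & {\boldmath $c(3,h)\,q^6$} & $O(q^7)$\\
\hline
$\cH(8,q^2)$ & $q^5+1$ & {\boldmath $c(4,h)\,q^8$} & $O(q^9)$\\
\hline
\end{tabular}
\caption{\label{Tab2}Partial ovoids of $\cH(2n,q^2)$, $q=p^h$ odd. The constant $c(n,h)>0$ does not depend on $p$.}
\end{table}

Several ingredients come from earlier work. The partial ovoid of $\cW(7,q)$ behind the main result is the Desarguesian one of Kantor \cite{K} and Cossidente \cite{C}; see also \cite[Section 3]{Pa}. The pull-back is similar in spirit to the construction of blocking sets of $\PG(2,q^k)$ from ovoids in \cite{Sz}. Restricting every other digit is Ruzsa's method for sets without square differences \cite{R}. Hunter, Pohoata, Verstraete and Zhang \cite{HPVZ} used his sets to build point-line matchings over prime fields, and Pohoata \cite{Po} carried their construction over to number fields. Short vectors of positive definite lattices were used to construct ovoids by Conway, Kleidman and Wilson \cite{CKW}.

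\section{Preliminaries}\label{pre}

Let $V$ be a $2k$-dimensional vector space over $\F_q$ with a non-degenerate alternating form $[\,\cdot\,,\cdot\,]$. We represent $\cW(2k+1,q)$ on $\F_q\times V\times\F_q$ by the form
\[
\big((a,v,z),(a',v',z')\big)\mapsto a'z-az'+[v,v'].
\]
Two distinct points are collinear exactly when they are orthogonal. Put $U=(0,0,1)$. The points not orthogonal to $U$ are the points $(1,v,z)$, and we identify them with the pairs $(v,z)\in V\times\F_q$. On these pairs the form becomes
\begin{equation}\label{omega}
\omega\big((v,z),(v',z')\big)=z-z'+[v,v'].
\end{equation}
We also use \eqref{omega} on $R^3=R^2\times R$, for any commutative ring $R$, with
\[
[(x,y),(x',y')]=xy'-x'y .
\]

\begin{defin}
A subset $\cS$ of $V\times\F_q$, or of $R^3$, is {\em admissible} if $\omega(P,P')\ne0$ for all distinct $P,P'\in\cS$.
\end{defin}

The partial ovoids through $U$ are exactly the sets $\cS\cup\{U\}$ with $\cS\subseteq V\times \F_q$ admissible. Since the symplectic group is transitive on points, the largest admissible subset of $\F_q^3$ has size
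\[
a(q):=\mu(q)-1 .
\]
Let $I$ be an ideal of $R$, and suppose that $\omega(P,P')\notin I$ for all distinct $P,P'\in\cS\subseteq R^3$. As $\omega(P,P)=0$, reduction modulo $I$ maps $\cS$ injectively onto an admissible subset of $(R/I)^3$. We use this repeatedly.

We need two results of \cite[Sections 3.2 and 4.2]{CDPS}.

\begin{lemma}[\cite{CDPS}]\label{known}
Let $q$ be a prime power.
\begin{itemize}
\item[1)] $\cW(5,q)$ has a maximal partial ovoid of size $q^2+q+1$.
\item[2)] If $\cW(3,q)$ has a partial ovoid of size $s+t$ with exactly $t$ points in some plane, then $\cH(4,q^2)$ has a partial ovoid of size $sq^2+t$.
\end{itemize}
\end{lemma}

\section{Partial ovoids of symplectic polar spaces}\label{symp}

\subsection{Maximal partial ovoids of $\cW(3,q^3)$ and $\cW(3,q^2)$}

In this subsection $\Tr$ denotes the trace from $\F_{q^k}$ to $\F_q$.

\begin{lemma}\label{trace}
If $\cW(2k+1,q)$ has a partial ovoid of size $s+1$, then $\cW(3,q^k)$ has a partial ovoid of size $sq^{k-1}+1$. If the first is maximal, then so is the second.
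\end{lemma}
\begin{proof}
Regard $V=\F_{q^k}^2$ as a $2k$-dimensional space over $\F_q$. The alternating form $\Tr[v,v']$ is non-degenerate on $V$, so we may use it to represent $\cW(2k+1,q)$. We may assume that the given partial ovoid is $\cS\cup\{U\}$, where $\cS\subseteq V\times\F_q$ is admissible and $|\cS|=s$. Set
\[
\widetilde\cS=\{(v,z)\in V\times\F_{q^k}\mid (v,\Tr z)\in\cS\}.
\]
Then $|\widetilde\cS|=sq^{k-1}$. Let $P=(v,z)$ and $P'=(v',z')$ be distinct elements of $\widetilde\cS$. If $(v,\Tr z)\ne(v',\Tr z')$, then
\[
\Tr\omega(P,P')=\Tr z-\Tr z'+\Tr[v,v']\ne0,
\]
because $\cS$ is admissible. Otherwise $v=v'$, and $\omega(P,P')=z-z'\ne0$. Hence $\widetilde\cS\cup\{U\}$ is a partial ovoid of $\cW(3,q^k)$.

Suppose now that $\cS\cup\{U\}$ is maximal. A point orthogonal to $U$ cannot be added to $\widetilde\cS\cup\{U\}$, so consider $(v,z)\notin\widetilde\cS$. Then $(v,\Tr z)\notin\cS$, and by maximality there is $(v',c)\in\cS$ with $\Tr z-c+\Tr[v,v']=0$. The element $z'=z+[v,v']$ has trace $c$. Thus $(v',z')$ belongs to $\widetilde\cS$ and is collinear with $(v,z)$.
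\end{proof}

Take $k=3$. For $x\in\F_{q^3}$ put $x^\#=x^{q^2+q}$ and $N(x)=x^{q^2+q+1}$.

\begin{theorem}\label{cube}
For every prime power $q$, the set
\[
\cO=\{(1,x,x^\#,z)\mid x,z\in\F_{q^3},\ \Tr z=N(x)\}\cup\{U\}
\]
is a maximal partial ovoid of $\cW(3,q^3)$ of size $q^5+1$.
\end{theorem}
\begin{proof}
Let $\cS=\{(u,u^\#,N(u))\mid u\in\F_{q^3}\}$, so that $\cO=\widetilde\cS\cup\{U\}$. By the proof of Lemma~\ref{trace}, it suffices to show that $\cS\cup\{U\}$ is a maximal partial ovoid of $\cW(7,q)$. This set is the Desarguesian partial ovoid \cite{C,K}; we include the short verification.

Expanding $(x-u)(x^q-u^q)(x^{q^2}-u^{q^2})$ gives
\[
N(x-u)=N(x)-N(u)+\Tr(xu^\#-ux^\#).
\]
The right-hand side is the value of the form of $\cW(7,q)$ on the elements of $\cS$ given by $x$ and $u$. The left-hand side is non-zero for $x\ne u$. Hence $\cS$ is admissible.

For maximality, fix $(x,y,c)\in\F_{q^3}^2\times\F_q$. We must show that
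\[
F(u)=c-N(u)+\Tr(xu^\#-uy)
\]
has a zero $u\in\F_{q^3}$. In the three coordinates of $u$ over $\F_q$, the function $F$ is a cubic polynomial with homogeneous cubic part $-N(u)$. Every monomial of degree less than $3(q-1)$ in three variables sums to zero over $\F_q^3$. Therefore, in $\F_q$,
\[
\sum_u F(u)^{q-1}=\sum_u N(u)^{q-1}=q^3-1=-1 .
\]
If $F$ had no zero, the first sum would be $q^3=0$.
\end{proof}

Lemma~\ref{trace} with $k=2$, applied to Lemma~\ref{known}.1, gives the following.

\begin{theorem}\label{square}
For every prime power $q$, the space $\cW(3,q^2)$ has a maximal partial ovoid of size $q^3+q^2+1$.
\end{theorem}

\subsection{$\cW(3,q)$, $q$ prime}

The idea is to construct an admissible set of small integer triples and to reduce it modulo $p$. Over the integers we can exploit the ovoids that exist in characteristic $2$. We state the key lemma for a ring of algebraic integers; the case $R=\Z$ suffices for prime fields.

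\begin{lemma}\label{digits}
Let $R$ be the ring of integers of a number field of degree $h$ in which $2$ is unramified, and let $k\ge0$. There are sets $Z_k(v)\subseteq R$, $v\in R^2$, each a union of exactly $2^{hk}$ cosets of $4^kR$, such that
\[
z-z'+[v,v']\ne0\qquad\text{whenever } v\not\equiv v' \pmod{2^k},\quad z\in Z_k(v),\quad z'\in Z_k(v').
\]
\end{lemma}
\begin{proof}
The ring $R/2R$ is a product of finite fields of characteristic $2$. Choose $\delta\in R$ such that $X^2+X+\delta$ is irreducible over each of them, and put $Q(x,y)=x^2+xy+\delta y^2$. For $d,d'\in R^2$ we have
\begin{equation}\label{aniso}
Q(d)-Q(d')+[d,d']\equiv Q(d-d')\pmod 2,
\end{equation}
and this is non-zero modulo $2$ unless $d\equiv d'\pmod 2$.

Fix a set $D$ of representatives of $R/2R$. We use induction on $k$, starting with $Z_0(v)=R$. Write $v\in R^2$ uniquely as $v=d+2w$, with $d\in D^2$ and $w\in R^2$, and define
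\[
Z_{k+1}(v)=\{Q(d)+2\eta+2[d,w]+4\zeta\mid \eta\in D,\ \zeta\in Z_k(w)\}.
\]
Different values of $\eta$ give different classes modulo $4$. So $Z_{k+1}(v)$ is a union of $2^h\cdot2^{hk}$ cosets of $4^{k+1}R$.

Let $v=d+2w$ and $v'=d'+2w'$ be incongruent modulo $2^{k+1}$. Let $z\in Z_{k+1}(v)$ and $z'\in Z_{k+1}(v')$ have parameters $\eta,\zeta$ and $\eta',\zeta'$. If $d\ne d'$, then $z-z'+[v,v']$ is non-zero modulo $2$, by \eqref{aniso}. If $d=d'$, then $[v,v']=2[d,w']-2[d,w]+4[w,w']$, and so
\[
z-z'+[v,v']=2(\eta-\eta')+4\big(\zeta-\zeta'+[w,w']\big).
\]
For $\eta\ne\eta'$ this is non-zero modulo $4$. For $\eta=\eta'$ it is non-zero by induction, since $w\not\equiv w'\pmod{2^k}$.
\end{proof}

\begin{theorem}\label{prime}
For every odd prime $p$,
\[
a(p)\ge\frac67\sqrt{\frac27}\;p^{3/2}>\frac{9}{20}\,p^{3/2}.
\]
\end{theorem}
\begin{proof}
Choose $k\ge0$ with $2p/7\le4^k<8p/7$, and apply Lemma~\ref{digits} with $R=\Z$. Let $B$ be the set of the $4^k$ integer points of $[-2^{k-1},2^{k-1})^2$. They are pairwise incongruent modulo $2^k$, and $|[v,v']|\le4^k/2$ for $v,v'\in B$. Put $L=\lceil p-4^k/2\rceil$. For a set $J$ of $L$ consecutive integers, let
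\[
\cS_J=\{(v,z)\mid v\in B,\ z\in Z_k(v)\cap J\}.
\]
Let $P=(v,z)$ and $P'=(v',z')$ be distinct elements of $\cS_J$. If $v\neq v'$, then $\omega(P,P')\ne0$ by Lemma~\ref{digits}. If $v=v'$, then $\omega(P,P')=z-z'\ne0$. Moreover $|\omega(P,P')|\le L-1+4^k/2<p$. Hence $\cS_J$ reduces modulo $p$ to an admissible set of the same size.

Each $Z_k(v)$ has period $4^k$ and density $2^{-k}$. Averaging over $4^k$ consecutive translates of $J$, we find one for which
\[
|\cS_J|\ge 4^k\cdot2^{-k}L\ge\sqrt t\,\Big(1-\frac t2\Big)p^{3/2},\qquad\text{where } t=4^k/p .
\]
The function $\sqrt t\,(1-t/2)$ is concave, and it takes the value $\frac67\sqrt{2/7}$ at both ends of the interval $[2/7,8/7]$.
\end{proof}

The exponent $3/2$ persists in every fixed degree, for most characteristics.

\begin{prop}\label{inert}
For every $h\ge1$ and $\varepsilon>0$ there is $c>0$ such that $a(p^h)\ge c\,p^{3h/2}$ for all primes $p$ outside a set of relative density at most $\varepsilon$.
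\end{prop}
\begin{proof}
Let $R$ be as in Lemma~\ref{digits}, and fix a $\Z$-basis of $R$. Let $\|\alpha\|$ be the largest absolute value of a coordinate of $\alpha\in R$, and choose $C\ge1$ with $\|\alpha\beta\|\le C\|\alpha\|\|\beta\|$ for all $\alpha,\beta\in R$. Suppose that $p\ge2C+1$ is inert, so that $R/pR=\F_{p^h}$. Let $k$ be maximal with $(2C+1)4^k\le p$.

Consider the pairs $(v,z)$ with $z\in Z_k(v)$, where all coordinates of $v$ lie in $[0,2^k)$ and all coordinates of $z$ lie in $[0,4^k)$. There are $8^{hk}$ of them. For two distinct pairs, $\omega\ne0$ as in the previous proof, and $\|\omega\|<(2C+1)4^k\le p$. So $\omega\notin pR$, and
\[
a(p^h)\ge8^{hk}>\Big(\frac{p}{8C+4}\Big)^{3h/2}.
\]

Now take $s$ distinct odd primes $\ell\equiv1\pmod h$, and for each of them the subfield of degree $h$ of the cyclotomic field $\Q(\zeta_\ell)$. The prime $2$ is unramified in these fields. A prime $p\ne\ell$ is inert in the field belonging to $\ell$ exactly when it generates the quotient of order $h$ of $\F_\ell^*$. By Dirichlet's theorem and the Chinese remainder theorem, the primes that are inert in none of the $s$ fields have density $(1-\varphi(h)/h)^s$. This is at most $\varepsilon$ when $s$ is large.
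\end{proof}

\subsection{$\cW(3,q)$, $q$ arbitrary}

A field without suitable subfields can still imitate a ring of about half its degree, by means of polynomials of small degree.

\begin{lemma}\label{poly}
Let $G\in\F_p[T]$ have degree $n$, where $1\le n\le(h+1)/2$. If $\cS\subseteq(\F_p[T]/(G))^3$ is admissible, then $a(p^h)\ge p^{h-n}|\cS|$.
\end{lemma}
\begin{proof}
Consider the triples $(x,y,z)\in\F_p[T]^3$ with $\deg x<n$, $\deg y<n$ and $\deg z<h$ whose reduction modulo $G$ lies in $\cS$. There are $p^{h-n}|\cS|$ of them. Let $P$ and $P'$ be two distinct such triples. If their reductions differ, then $\omega(P,P')$ is non-zero modulo $G$. If their reductions agree, then $(x,y)=(x',y')$ and $\omega(P,P')=z-z'\ne0$. In both cases $\omega(P,P')$ is a non-zero polynomial, of degree at most $\max\{2n-2,h-1\}<h$. It therefore remains non-zero modulo an irreducible polynomial of degree $h$.
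\end{proof}

\begin{theorem}\label{all}
For every prime power $q$, we have $a(q)\ge\frac12q^{4/3}$.
\end{theorem}
\begin{proof}
Write $q=p^h$. For $p=2$ we have $a(q)=q^2$, so let $p$ be odd. If $h$ is divisible by $2$ or $3$, the claim follows from Theorem~\ref{square} or Theorem~\ref{cube}. If $h=1$, then Theorem~\ref{prime} gives
\begin{equation}\label{base}
a(p)\ge\tfrac9{20}\,3^{1/6}p^{4/3}>\tfrac12p^{4/3}.
\end{equation}
Two cases remain, in which $j\ge1$.

Let $h=6j-1$, and take $G$ irreducible of degree $3j$. By Theorem~\ref{cube}, $a(p^{3j})\ge p^{5j}$. Lemma~\ref{poly} then gives $a(q)\ge p^{3j-1}p^{5j}=p^{8j-1}>q^{4/3}$.

Let $h=6j+1$, and take $G=TG_1$, with $G_1$ irreducible of degree $3j$. Then $\F_p[T]/(G)\simeq\F_p\times\F_{p^{3j}}$. The product of admissible sets over the two factors is admissible, because two distinct elements differ in some factor, and $\omega$ is non-zero in that factor. By Lemma~\ref{poly} and \eqref{base},
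\[
a(q)\ge p^{3j}\,a(p)\,p^{5j}\ge\tfrac12p^{8j+4/3}=\tfrac12q^{4/3}.\qedhere
\]
\end{proof}

\subsection{An upper bound for subvarieties}

After choosing a basis of $\F_{q^k}$ over $\F_q$, we identify $\F_{q^k}^3$ with the set of $\F_q$-points of the affine space $\A^{3k}$. The set $\cO\setminus\{U\}$ of Theorem~\ref{cube} then consists of the $\F_q$-points of a $5$-dimensional variety of bounded degree in $\A^9$. We show that, for large odd $q$, this dimension cannot be increased.

We use the Lang--Weil estimate \cite{LW}: an absolutely irreducible variety in $\A^M$, defined over $\F_q$, of dimension $m$ and degree at most $D$, has $q^m+O_{M,D}(q^{m-1/2})$ rational points. We also use the elementary bound $O_{M,D}(q^m)$, which holds for any algebraic set of dimension at most $m$ whose components have total degree at most $D$.

\begin{prop}\label{upper}
For all $k,D\ge1$ there is $q_0$ with the following property. Let $q\ge q_0$ be odd, and let $X\subseteq\A^{3k}$ be an absolutely irreducible variety over $\F_q$ of degree at most $D$. If $X(\F_q)$ is an admissible subset of $\F_{q^k}^3$, then $\dim X\le2k-1$.
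\end{prop}
\begin{proof}
Suppose that $m=\dim X\ge2k$. For a fixed $P=(x,y,z)$, the equation $\omega(P',P)=0$ amounts to $k$ linear equations in the $3k$ coordinates of $P'$. Their homogeneous parts are the $k$ components of
\[
\theta_P(\xi,\eta,\zeta)=\zeta+y\xi-x\eta .
\]

We first show that, at a general point $P$ of $X$, these $k$ linear forms are independent on the tangent space of $X$. Let $\Phi=\F_q(X)$ and $\Phi'=\Phi\otimes_{\F_q}\F_{q^k}$. As $X$ is absolutely irreducible, $\Phi'$ is a separable field extension of $\Phi$ of degree $k$. We regard $x,y,z$ as elements of $\Phi'$. Let $E$ be the $m$-dimensional $\Phi$-space of derivations of $\Phi$ over $\F_q$; these extend $\F_{q^k}$-linearly to $\Phi'$. We must show that the $\Phi$-linear map
\[
\theta:E\to\Phi',\qquad \theta(\partial)=\partial z+y\,\partial x-x\,\partial y,
\]
is surjective.

Suppose it is not. Then $H=\ker\theta$ has dimension at least $m-k+1\ge k+1$, and there is a non-zero $\lambda\in\Phi'$ with $\Tr_{\Phi'/\Phi}(\lambda\,\theta(\partial))=0$ for all $\partial\in E$. For $\partial_1,\partial_2\in H$, the Leibniz rule gives
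\[
0=\partial_1\theta(\partial_2)-\partial_2\theta(\partial_1)
=\theta(\partial_1\partial_2-\partial_2\partial_1)-2\,(\partial_1x\,\partial_2y-\partial_2x\,\partial_1y).
\]
Since $q$ is odd, it follows that $\Tr_{\Phi'/\Phi}\big(\lambda(\partial_1x\,\partial_2y-\partial_2x\,\partial_1y)\big)=0$. The map $\partial\mapsto(\partial x,\partial y)$ is injective on $H$, since $\partial x=\partial y=\theta(\partial)=0$ forces $\partial z=0$. Its image is totally isotropic for the non-degenerate alternating form $\Tr_{\Phi'/\Phi}(\lambda[\,\cdot\,,\cdot\,])$ on the $2k$-dimensional $\Phi$-space $(\Phi')^2$. Hence $\dim H\le k$, a contradiction.

Over $\overline{\F}_q$ there are $3k-m$ polynomials of degree at most $D$ that vanish on $X$ and have independent gradients at a general point of $X$. One may take equations of cones over general linear projections of $X$; see \cite[Theorem 1]{M}. Form the matrix whose rows are these gradients and the $k$ components of $\theta_P$. By the above, one of its maximal minors, say $g$, does not vanish identically on $X$. The degree of $g$ is bounded in terms of $k$ and $D$. By B\'ezout's inequality, $g$ therefore vanishes at only $O_{k,D}(q^{m-1})$ points of $X(\F_q)$. For large $q$, the Lang--Weil estimate provides $P\in X(\F_q)$ with $g(P)\ne0$.

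The linear section $\{P'\in X\mid\omega(P',P)=0\}$ is then smooth at $P$, of dimension $m-k\ge1$ there. So exactly one of its absolutely irreducible components passes through $P$. This component is fixed by the Frobenius map, hence defined over $\F_q$, and its degree is at most $D$. For large $q$ it contains a rational point $P'\ne P$, so $X(\F_q)$ is not admissible.
\end{proof}

\begin{remark}
For $k=3$ the bound is attained by Theorem~\ref{cube}. For $k=2$ it shows that such varieties cannot improve the exponent $3/2$. The bound fails for $q$ even, where an ovoid gives $\dim X=2k$. It does not apply to arbitrary partial ovoids, as Theorem~\ref{prime} shows for $k=1$.
\end{remark}

\begin{prob}
Is $\mu(q)=o(q^2)$ for $q$ odd? Is there $\varepsilon>0$ such that $\mu(q)\ge q^{5/3+\varepsilon}$ for infinitely many odd $q$? Is $\mu(q)\ge cq^{3/2}$ for all $q$, with an absolute constant $c>0$?
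\end{prob}

\section{Partial ovoids of Hermitian polar spaces}\label{Herm}

\subsection{$\cH(4,q^2)$}

The partial ovoids of Section~\ref{symp} meet the polar plane of $U$ only in $U$. Lemma~\ref{known}.2 thus gives a partial ovoid of $\cH(4,q^2)$ of size $a(q)q^2+1$, and we obtain the following.

\begin{cor}
The space $\cH(4,q^2)$ has a partial ovoid
\begin{itemize}
\item of size $q^{11/3}+1$, if $q$ is a cube;
\item of size $q^{7/2}+q^3+1$, if $q$ is a square;
\item of size at least $\frac12q^{10/3}$, for every $q$.
\end{itemize}
\end{cor}

\subsection{$\cH(2n,q^2)$, $q$ odd}

When the characteristic is large, a direct construction does better.

\begin{lemma}\label{lattice}
For every $M\ge1$ there is $c_M>0$ with the following property. If $p$ is an odd prime and $Q$ is a non-degenerate quadratic form on $\F_p^M$, then there is $B\subseteq\F_p^M$ such that $|B|\ge c_Mp^{M/2}$ and $Q(v-v')\ne0$ for all distinct $v,v'\in B$.
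\end{lemma}
\begin{proof}
We may assume that $Q=X_1^2+\dots+X_{M-1}^2+\delta X_M^2$, where $\delta$ is either $1$ or a non-square of our choice. We construct a positive definite integral quadratic form $F$ on some $\Z^r$ and a homomorphism $\phi:\Z^r\to\F_p^M$ such that $F(u)\equiv Q(\phi(u))\pmod p$.

If $\delta=1$, take $r=M$ and $F=u_1^2+\dots+u_M^2$, and let $\phi$ be reduction modulo $p$.

Otherwise, use Dirichlet's theorem to choose a prime $\ell\equiv5\pmod8$ that is a non-square modulo $p$, and take $\delta=\ell$. Modulo $\ell$, the element $-1$ is a square, while $2$ and $p$ are non-squares, the latter by quadratic reciprocity. Hence there are integers $b,e$ with $\ell e-b^2=2p$. Take $r=M+1$ and
\begin{align*}
F(u)&=u_1^2+\dots+u_{M-1}^2+\ell u_M^2+2b\,u_Mu_{M+1}+e\,u_{M+1}^2,\\
\phi(u)&=(u_1,\dots,u_{M-1},\,u_M+b\ell^{-1}u_{M+1}).
\end{align*}
Then $F$ is positive definite with determinant $2p$, and $F\equiv Q\circ\phi\pmod p$.

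Let $\kappa_r$ be the volume of the unit ball of $\mathbb R^r$. The ellipsoid $F<p/4$ has volume $\kappa_M2^{-M}p^{M/2}$ in the first case and $\kappa_{M+1}2^{-M-3/2}p^{M/2}$ in the second. By averaging, some translate of it contains at least that many points of $\Z^r$. Any two distinct such points satisfy $0<F(u-u')<p$, so $Q(\phi(u)-\phi(u'))\ne0$. In particular their images under $\phi$ are distinct, and these images form the set $B$.
\end{proof}

\begin{theorem}
For all $n\ge2$ and $h\ge1$ there is $c(n,h)>0$ such that, for every odd $q=p^h$, the space $\cH(2n,q^2)$ has a partial ovoid of size at least $c(n,h)\,q^{2n}$.
\end{theorem}
\begin{proof}
Let $\langle v,v'\rangle=\sum_i v_i(v_i')^q$ on $V=\F_{q^2}^{2n-1}$. Represent $\cH(2n,q^2)$ on $\F_{q^2}\times V\times\F_{q^2}$ by the Hermitian form
\[
\big((a,v,w),(a',v',w')\big)\mapsto a(w')^q+w(a')^q-\langle v,v'\rangle .
\]
Over $\F_p$ the space $V$ has dimension $M=2(2n-1)h$, and $Q(v)=\Tr_{\F_q/\F_p}\langle v,v\rangle$ is a non-degenerate quadratic form on it. Let $B\subseteq V$ be given by Lemma~\ref{lattice}, so that $|B|\ge c_Mq^{2n-1}$. The set
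\[
\cO=\{(1,v,w)\mid v\in B,\ w+w^q=\langle v,v\rangle\}
\]
consists of $q|B|$ points of $\cH(2n,q^2)$.

Suppose that two points $(1,v,w)$ and $(1,v',w')$ of $\cO$ are orthogonal, that is, $w+(w')^q=\langle v,v'\rangle$. Adding this equation to its conjugate gives
\[
\langle v,v\rangle+\langle v',v'\rangle=\langle v,v'\rangle+\langle v',v\rangle .
\]
Thus $\langle v-v',v-v'\rangle=0$. Then $Q(v-v')=0$, so $v=v'$. Now $w+(w')^q=\langle v,v\rangle=w+w^q$, whence $w=w'$. So $\cO$ is a partial ovoid, and we may take $c(n,h)=c_M$.
\end{proof}

\end{document}
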